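\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\vspace*{0.5cm}
\begin{center}
{\Large \bf Spin Calogero models from polar coordinates\\[1mm]
on symmetric spaces of negative curvature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.2cm}

\begin{abstract}
Feh\'er and Pusztai showed that the geodesic system on the regular part of a
symmetric space of negative curvature, reduced by the maximal compact subgroup
at an arbitrary value of the momentum map, is a hyperbolic spin Calogero model.
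A simpler proof of this theorem is presented. Once the canonical one-form is
written in polar coordinates, the reduced phase space and the spin Calogero
phase space are seen to be the same double quotient, with the same symplectic
form. The shifting trick, gauge fixing and reduction in stages are all avoided,
and the singular strata are treated together with the regular ones.
\end{abstract}

\newpage

\section{Introduction}

The many-body systems of Calogero and Sutherland \cite{Cal,Sut} and their spin
extensions \cite{GH} can be understood as free motions with the angular
variables eliminated. This point of view comes from the projection method of
Olshanetsky and Perelomov \cite{OP1,OP2}, and it was put in the language of
Hamiltonian reduction by Kazhdan, Kostant and Sternberg \cite{KKS}. Rational
spin models were derived along these lines in \cite{AKLM,Hoch}.

For a symmetric space $G/G_+$ of negative curvature the general result is
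Theorem 1 of Feh\'er and Pusztai \cite{FP}. It states that over the regular part
of $G/G_+$ the reduction of the geodesic system by $G_+$, at any value $\mu_0$
of the momentum map, has the Hamiltonian
\be
\cH_{red}(q,p,\xi)=\frac12\langle p,p\rangle+
\frac12\sum_{\alpha\in\cR_+}\sum_{i=1}^{\nu_\alpha}
\frac{(\xi^\alpha_i)^2}{\sinh^2\alpha(q)}
\label{1.1}\ee
on the symplectic product $T^*\check\cA\times\cO_{red}$. Here $\check\cA$ is an
open Weyl chamber, and $\cO_{red}$ is the coadjoint orbit through $-\mu_0$
reduced at zero by the centralizer $M$ of $\check\cA$ in $G_+$. The space
$\cO_{red}$ is singular in general. The singular strata of such models are the
subject of recent work on superintegrability \cite{CJRX,MZ}.

We know of two ways in which this result has been obtained. The proof in
\cite{FP} enlarges the phase space by the orbit, invokes the shifting trick, and
solves the constraints on a partial gauge slice. The same scheme is followed in
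\cite{FP0,FP2}, and in \cite{FP3} for general polar actions. Reshetikhin's
treatment of the split case \cite{Res1,Res2} also proceeds by gauge fixing. The
second way is to specialize Hochgerner's theory of cotangent bundle reduction
\cite{Hoch}, which rests on the singular version of reduction in stages (see
also \cite{PR}).

Here we keep the angular variable $k\in G_+$ of the polar decomposition
$g=ke^q$, instead of gauging it away. The product rule for $dg$ then gives the
canonical one-form at momentum $\mu_0$ as
\be
\langle p,dq\rangle+\langle\mu_0,dk\,k^{-1}\rangle,
\label{1.2}\ee
and the second term is the usual potential of the orbit symplectic form. The
isotropy group of $\mu_0$ acts on $k$ from the left and $M$ acts from the right.
Dividing first by $M$ yields the momentum level set, while dividing first by the
isotropy group yields the constrained spin Calogero phase space. The theorem
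says that the order of the two divisions does not matter.

The ingredients of this argument have all been used before. Polar variables
underlie the projection method for the equations of motion \cite{OP2} (see also
Proposition 2 of \cite{FP0}). The last term of (\ref{1.2}) is familiar from the
realization of coadjoint orbits as reductions of the cotangent bundle of a group
\cite{MW}, and a local splitting of the canonical one-form of this kind is
given for general group actions in \cite{DR}. The exchange of two group actions
is the idea behind \cite[Section 4]{Hoch}, which is the closest earlier work.
Our observation is that (\ref{1.2}) lets one make this exchange directly, using
two principal bundles, so that no theorem comparing different reductions is
needed.

The paper is arranged as follows. Section 2 fixes the notation and defines the
two spaces to be compared. Section 3 contains the whole proof, whose outcome is
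recorded as Theorem 1. In Section 4 the argument is compared with the earlier
ones.

\section{Preliminaries on the two phase spaces}

This section contains only definitions and textbook facts
\cite{Helg,Knapp,OR}. The notation is that of \cite{FP}, and adjoint actions are
written as matrix conjugations.

\subsection{Group theoretic background}

Let $G$ be a connected, non-compact, real semisimple Lie group with finite
centre, and let $\cG=\cG_++\cG_-$ be a Cartan decomposition of its Lie algebra.
We write $X=X_++X_-$ accordingly, and $G_+$ is the maximal compact subgroup with
Lie algebra $\cG_+$. The Killing form $\langle\ ,\ \rangle$ identifies $\cG$ and
$\cG_+$ with their duals. Choose a maximal Abelian subspace $\cA\subset\cG_-$,
and denote by $M$ its centralizer in $G_+$, with Lie algebra $\cM$. There are
orthogonal decompositions
\be
\cG_+=\cM+\cM^\perp,\qquad \cG_-=\cA+\cA^\perp .
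\label{2.1}\ee
Let $\cR_+$ be a system of positive restricted roots, with multiplicities
$\nu_\alpha$. The $\cG_\pm$ components of suitably normalized root vectors form
bases $E^{+,i}_\alpha$ of $\cM^\perp$ and $E^{-,i}_\alpha$ of $\cA^\perp$
($\alpha\in\cR_+$, $1\leq i\leq\nu_\alpha$) for which
\be
\langle E^{\pm,i}_\alpha,E^{\pm,j}_\beta\rangle=\mp\delta_{\alpha,\beta}\delta^{i,j},
\qquad
[q,E^{\pm,i}_\alpha]=\alpha(q)E^{\mp,i}_\alpha\quad\forall q\in\cA .
\label{2.2}\ee
The open Weyl chamber $\check\cA\subset\cA$ is defined by $\alpha(q)>0$ for all
$\alpha\in\cR_+$, and we write $T^*\check\cA=\check\cA\times\cA=\{(q,p)\}$. The
classical polar decomposition \cite[Chapter IX, \S1]{Helg} asserts that
\be
G_+/M\times\check\cA\ni(kM,q)\mapsto ke^qG_+\in G/G_+
\label{2.3}\ee
is a diffeomorphism onto a dense open submanifold, the regular part
$\check G_-$ of $G/G_+$.

\subsection{The geodesic system and the coadjoint orbit}

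A covector at $gG_+$ is an element of $\cG$ orthogonal to the isotropy algebra
$g\cG_+g^{-1}$. The geodesic system on the regular part therefore has the phase
space
\be
P=T^*\check G_-=\{(gG_+,J)\,\vert\, gG_+\in\check G_-,\ J\in g\cG_-g^{-1}\},
\label{2.4}\ee
with symplectic form and Hamiltonian\footnote{In \cite{FP} the same system is
described by $J_-$ and $\Lambda=g\Theta(g^{-1})$, where $\Theta$ is the Cartan
involution of $G$. Taking $g=e^Q$ with $Q\in\cG_-$, the condition on $J$ in
(\ref{2.4}) becomes $J_+=(\tanh\ad_Q)J_-$. Moreover,
$d\Lambda\,\Lambda^{-1}=2g(g^{-1}dg)_-g^{-1}$ shows that
$\vartheta=\frac12\langle J,d\Lambda\,\Lambda^{-1}\rangle$.}
\be
\Omega=d\vartheta,\qquad \vartheta=\langle J,dg\,g^{-1}\rangle,\qquad
\cH=\frac12\langle J,J\rangle .
\label{2.5}\ee
An element $h\in G_+$ sends $(gG_+,J)$ to $(hgG_+,hJh^{-1})$, and the momentum
map of this action is $J_+$. For any $\mu_0\in\cG_+$, with isotropy group
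$G_+(\mu_0)$, the reduced phase space is
\be
P_{red}=P_{J_+=\mu_0}/G_+(\mu_0).
\label{2.6}\ee

Let $\cO\subset\cG_+$ be the orbit of $G_+$ through $-\mu_0$. With the sign
convention of (\ref{2.5}), its symplectic form is
$\omega^\cO([S,\xi],[T,\xi])=-\langle\xi,[S,T]\rangle$ for $S,T\in\cG_+$. The map
\be
\tau:G_+\to\cO,\qquad \tau(k)=-k^{-1}\mu_0k,
\label{2.7}\ee
is a principal bundle for the left multiplication by $G_+(\mu_0)$, and
\be
\tau^*\omega^\cO=d\langle\mu_0,dk\,k^{-1}\rangle .
\label{2.8}\ee
Indeed, on the tangent vectors $kS$ and $kT$ the left side equals
$-\langle\tau(k),[S,T]\rangle$, and by the Maurer--Cartan equation the right side
equals $\langle\mu_0,k[S,T]k^{-1}\rangle$. The momentum map for the action of $M$
on $\cO$ is the $\cM$ component of $\xi$, so the reduction of $\cO$ by $M$ at zero is
\be
\cO_{red}=(\cO\cap\cM^\perp)/M .
\label{2.9}\ee
We denote its symplectic form by $\omega^\cO_{red}$.

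Since (\ref{2.6}) and (\ref{2.9}) need not be manifolds, their symplectic forms
are understood in the usual stratified sense \cite{SL}, \cite[Chapter 8]{OR}. The
strata of a reduced space are the connected components of its subsets of fixed
isotropy type.\footnote{It makes no difference whether the type means the
conjugacy class or the isomorphism class of the isotropy group. The isotropy
groups of nearby points are conjugate to subgroups of the given one, and a
compact Lie group is not isomorphic to any of its proper closed subgroups.} Each
stratum is a manifold. Its inverse image in the level set is a submanifold of
the unreduced phase space and projects onto the stratum submersively. The
reduced form is the two-form whose pull-back to this submanifold is the
restriction of the unreduced form.

\section{Spin Calogero models from polar coordinates}

We first parametrize the covectors at the point $e^qG_+$, $q\in\check\cA$.
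Conjugation by $e^q$ fixes $\cA$ pointwise, and by (\ref{2.2}) it takes the
orthonormal basis of $\cA^\perp$ to the orthonormal vectors
\be
e^qE^{-,i}_\alpha e^{-q}=\cosh\alpha(q)\,E^{-,i}_\alpha+\sinh\alpha(q)\,E^{+,i}_\alpha .
\label{3.1}\ee
As $\sinh\alpha(q)\neq0$, every element of $e^q\cG_-e^{-q}$ can be written
uniquely as
\be
L(q,p,\xi)=p-\sum_{\alpha,i}\frac{\xi^\alpha_i}{\sinh\alpha(q)}\,
e^qE^{-,i}_\alpha e^{-q}=p-(\coth\ad_q)\xi-\xi ,
\label{3.2}\ee
where $p\in\cA$ and $\xi=\sum_{\alpha,i}\xi^\alpha_iE^{+,i}_\alpha\in\cM^\perp$.
The first expression shows that $\frac12\langle L,L\rangle$ is the function
(\ref{1.1}). The second shows that $L$ is $M$ equivariant, that its $\cA$
component is $p$, and that $L_+=-\xi$.

Together with the polar decomposition (\ref{2.3}), this means that
\be
\pi:G_+\times T^*\check\cA\times\cM^\perp\to P,\qquad
\pi(k,q,p,\xi)=\bigl(ke^qG_+,\ kL(q,p,\xi)k^{-1}\bigr),
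\label{3.3}\ee
is a principal $M$ bundle, with $m\in M$ acting by
$(k,\xi)\mapsto(km^{-1},m\xi m^{-1})$. For $g=ke^q$ we have
$dg\,g^{-1}=dk\,k^{-1}+k\,dq\,k^{-1}$. Substituting this and $J=kLk^{-1}$ in
(\ref{2.5}) gives
\be
J_+=-k\xi k^{-1},\qquad \cH=\frac12\langle L,L\rangle,\qquad
\pi^*\vartheta=\langle p,dq\rangle+\langle J_+,dk\,k^{-1}\rangle .
\label{3.4}\ee

The constraint $J_+=\mu_0$ now simply reads $\xi=\tau(k)$. The level set is thus
the image under $\pi$ of
\be
N=\{(k,q,p)\in G_+\times T^*\check\cA\,\vert\,\tau(k)\in\cM^\perp\},
\label{3.5}\ee
which we regard as a subset of the domain of $\pi$ by putting $\xi=\tau(k)$. The
group $G_+(\mu_0)\times M$ acts on $N$ by $k\mapsto hkm^{-1}$. Setting
$\sigma(k,q,p)=(q,p,\tau(k))$, we obtain two maps
\be
P_{J_+=\mu_0}\ \stackrel{\pi}{\longleftarrow}\ N\
\stackrel{\sigma}{\longrightarrow}\ T^*\check\cA\times(\cO\cap\cM^\perp),
\label{3.6}\ee
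each of which is a restriction of a smooth principal bundle. The first divides
by $M$ and is $G_+(\mu_0)$ equivariant. The second divides by $G_+(\mu_0)$ and is
$M$ equivariant. Hence, as topological spaces,
\be
P_{red}=N/(G_+(\mu_0)\times M)=T^*\check\cA\times\cO_{red}.
\label{3.7}\ee
Furthermore, (\ref{3.4}) and (\ref{2.8}) give
\be
\pi^*\Omega=d\langle p,dq\rangle+d\langle\mu_0,dk\,k^{-1}\rangle
=\sigma^*\bigl(d\langle p,dq\rangle+\omega^\cO\bigr)\qquad\hbox{on }N,
\label{3.8}\ee
that is, after pull-back by any smooth map with values in $N$.

This identity equates the reduced forms on every stratum. To see it, let
$M_\xi\subset M$ be the isotropy group of $\sigma(k,q,p)$. By (\ref{3.3}), the
isotropy group of the corresponding point of $P$ is $kM_\xi k^{-1}$, so
(\ref{3.7}) maps each stratum $\Sigma$ of $P_{red}$ onto a stratum $\Sigma'$ of
$T^*\check\cA\times\cO_{red}$. A smooth local section of the level set over
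$\Sigma$ lifts locally through the principal bundle $\pi$ to a smooth map $c$
with values in $N$. The map $\Sigma\to\Sigma'$ is locally the projection of
$\sigma\circ c$. It is therefore smooth, and the pull-back of (\ref{3.8}) by $c$
says that it preserves the reduced forms. Interchanging $\pi$ and $\sigma$ shows
that its inverse is smooth as well. We have proved the theorem of Feh\'er and
Pusztai.

\medskip
\noindent
{\bf Theorem 1.}
{\em For every $\mu_0\in\cG_+$, the reduction (\ref{2.6}) of the geodesic system
on $\check G_-$ is given by
\be
P_{red}=T^*\check\cA\times\cO_{red},\qquad
\Omega_{red}=d\langle p,dq\rangle+\omega^\cO_{red},
\label{3.9}\ee
where $\cO_{red}=(\cO\cap\cM^\perp)/M$ is the reduction by $M$, at zero momentum,
of the coadjoint orbit through $-\mu_0$. The identification is a homeomorphism
that maps strata onto strata symplectomorphically. The reduced Hamiltonian is
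represented on $T^*\check\cA\times(\cO\cap\cM^\perp)$ by the $M$ invariant
function
\be
\cH_{red}(q,p,\xi)=\frac12\langle L(q,p,\xi),L(q,p,\xi)\rangle
=\frac12\langle p,p\rangle+\frac12\sum_{\alpha\in\cR_+}\sum_{i=1}^{\nu_\alpha}
\frac{(\xi^\alpha_i)^2}{\sinh^2\alpha(q)},
\label{3.10}\ee
with $L(q,p,\xi)=p-(\coth\ad_q)\xi-\xi$.}

\medskip
\noindent
{\bf Remark 2.}
The identification also respects smooth functions. A smooth $M$ invariant
function $F$ on $T^*\check\cA\times\cO$ defines a smooth $G_+(\mu_0)$ invariant
function $f$ on $P$ by $f(\pi(k,q,p,\xi))=F(q,p,\tau(k))$. Conversely, such an
$f$ defines such an $F$ by $F(q,p,\tau(k))=f(\pi(k,q,p,\tau(k)_{\cM^\perp}))$. In
both cases $f\circ\pi=F\circ\sigma$ on $N$. The two reduced spaces therefore have
the same smooth functions. They also have the same Poisson brackets, since these
are computed on the strata.

\medskip
\noindent
{\bf Remark 3.}
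The variable $k$ also supplies the Lax equation of \cite{FP}, in the manner of
the projection method \cite{OP2}. Lift a trajectory in $P_{J_+=\mu_0}$ to $N$. For
any real $x$,
\be
L(x):=p-(\coth\ad_q)\xi-x\xi=k^{-1}\bigl(J+(x-1)\mu_0\bigr)k .
\label{3.11}\ee
Since $J$ is conserved, $\dot L(x)=[\cY,L(x)]$ with $\cY=-k^{-1}\dot k$. The
equation of motion $(g^{-1}\dot g)_-=g^{-1}Jg$ for $g=ke^q$ reads
$\dot q+(\sinh\ad_q)\cY=p-(\sinh\ad_q)^{-1}\xi$. It gives $\dot q=p$ and
$\cY_{\cM^\perp}=-(\sinh\ad_q)^{-2}\xi$.

\section{Discussion}

We derived the spin Calogero model (\ref{3.10}) from three elementary formulae:
the hyperbolic rotation (\ref{3.1}), the product rule for $g=ke^q$, and the
Maurer--Cartan equation in the form (\ref{2.8}). Besides these, the proof uses
the root decomposition and the polar decomposition, which the earlier proofs
also need. Singular reduction theory enters only to define the strata and their
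forms.

The gauge slice proof \cite{FP,FP3} is already short, and the gain lies in the
steps that can be left out. That proof replaces $P_{red}$ by a reduction of
$P\times\cO$, replaces the latter by the quotient of a slice by its residual
gauge group, and then solves the constraints and restricts the symplectic form
to the slice. To obtain the statement on all strata, both replacements have to
be justified in the singular setting. In Section 3 there is no extended system
and no slice, and the constraint is the definition $\xi=\tau(k)$ of the spin
variable. The one calculation that the two proofs share is the division by
$\sinh\alpha(q)$ in (\ref{3.2}), which is the origin of the potential.

The approach of \cite{Hoch} is more general, as it does not require the orbits
to admit an orthogonal section. It obtains the local product structure from the
singular commuting reduction theorem and the global symplectic form from a
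connection. For the present problem the potential must then be extracted from
the inertia operator, as in \cite[Theorem 3.1]{FP3}. In our argument the diagram
(\ref{3.6}) and the identity (\ref{3.8}) take the place of the commuting
reduction theorem, and they hold globally. The singular points cause no extra
work because each of the two groups acts freely on $N$, even though their
product need not.

\end{document}
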